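# Maximal negativity of the Wigner function for a given number of photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume δ of the negative part of the Wigner function is bounded in terms of the photon statistics. For $n$ photons in $m$ modes, the largest value of $1+\delta$ is determined up to an absolute constant, uniformly in $n$ and $m$. It passes from order $\sqrt n$ in one mode to order $2^n$ in many modes. We also bound δ for all cat states and prove that it increases strictly along the Fock states.

## I. Introduction

Among pure states of light, only the Gaussian ones have a Wigner function that is a probability density [1]. For any other state one may ask how large its negative part is. Kenfack and Życzkowski [2] proposed $\delta=\int|W|-1$ as an indicator of nonclassicality and examined it for two families of single-mode states. They found numerically that δ saturates near $0.636$ for Schrödinger cats. For squeezed displaced Fock states with $n\le250$ they reported a monotonic growth, fitted by $\frac12\sqrt n$. This leaves open how much negativity $n$ photons can carry when the state and the number of modes are arbitrary.

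The question has since acquired an operational meaning. The quantity $\log(1+\delta)$ is a monotone in resource theories of non-Gaussianity [3,4], and $(1+\delta)^2$ governs the cost of simulation by quasiprobability sampling [5].

One line of work concerns particular states. For a Fock state, $1+\delta$ is half the $L^1$ norm of a Laguerre function. The known asymptotics of these norms [6,7] gives $\delta(|n\rangle)\sim4\sqrt2\,\pi^{-2}\Gamma(3/4)^2\sqrt n\approx0.861\sqrt n$. Superpositions of well separated coherent states were treated in [8,9], and negativity was compared with the number of coherent components in [10].

Another line seeks general bounds. In finite dimension the Cauchy–Schwarz inequality gives a bound that random states nearly attain [11]. Its weighted versions are familiar in time-frequency analysis [12] and are suited to a fixed number of modes. Recently Gagatsos [13] bounded $1+\delta$ through the Rényi entropy of the Husimi function, with a loss of a factor two per mode.

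A different measure of non-Gaussianity, the stellar rank [14,15], counts the photons that Gaussian unitaries cannot remove. Walschaers [16] noted the lack of a clear relation between this rank and negativity. Hahn et al. [17] witness the rank from values of the Wigner function, using numerically optimized thresholds.

The purpose of this work is to establish such a relation. Let $\delta_{\max}(n,m)$ be the largest indicator among $m$-mode states of stellar rank at most $n$. We prove that for all $n,m\ge1$

$$10^{-3}B(n,m)\le1+\delta_{\max}(n,m)\le B(n,m),\tag{1.1}$$

where

$$B(n,m)=\min_{v\ge1}\left(\frac{2v^{3/2}}{3v-1}\right)^{m}\left(\frac{3v+1}{3v-1}\right)^{n}\le2^n .\tag{1.2}$$

To our knowledge, even the exponential growth rate of $\delta_{\max}$ was not known before.

The upper bound is derived in Section II. Cat states are discussed in Section III. Section IV contains the matching lower bound and the monotonicity for Fock states, and Section V lists what remains open.

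## II. The nonclassicality indicator and its upper bound

We set $\hbar=1$ and write $x=(q,p)\in\mathbb R^{2m}$. Let $\hat N$ be the total photon number and $\Pi(x)$ the parity operator centered at $x$. The Wigner function of an operator and the indicator of a state are

$$W_A(x)=\pi^{-m}\,\mathrm{Tr}[A\,\Pi(x)],\qquad\delta(\rho)=\int|W_\rho|\,dx-1 .$$

The indicator is convex in ρ and invariant under Gaussian unitaries. We use Moyal's identity $\int W_AW_{A'}\,dx=(2\pi)^{-m}\mathrm{Tr}\,AA'$ and the Gaussian densities

$$\gamma_v(x)=(\pi v)^{-m}e^{-|x|^2/v},\qquad\|\gamma_v\|_2=(2\pi v)^{-m/2}.$$

Consider first vectors with finite Fock expansions, so that all integrals below converge absolutely. For $\ell\in\mathbb R^{2m}$ put $M_\rho(\ell)=\int W_\rho\,e^{\ell\cdot x}dx$.

The operator $e^{\ell\cdot\hat x/2}|f\rangle\langle g|e^{\ell\cdot\hat x/2}$ has Wigner function $e^{\ell\cdot x}W_{|f\rangle\langle g|}$. For $\ell$ along a position axis this is immediate in the position representation, and a passive transformation brings any $\ell$ to that form. Moyal's identity therefore gives

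$$\int|W_{|f\rangle\langle g|}|^2e^{2\ell\cdot x}dx=(2\pi)^{-m}M_f(\ell)M_g(\ell).\tag{2.1}$$

For a pure state, the $L^2$ norm of $e^{\ell\cdot x}W$ is thus *linear* in $W$.

To exploit this, complete the square in $\gamma_v(x-v\ell)$ and write

$$1=v^{2m}\int\gamma_v(x-v\ell)\,d\ell=v^{2m}\int e^{-3v|\ell|^2/4}\,e^{\ell\cdot x}\,\gamma_v(x-v\ell/2)\,d\ell .$$

Multiply by $|W_\psi(x)|$ and integrate over $x$. At each fixed $\ell$, apply the Cauchy–Schwarz inequality to $e^{\ell\cdot x}|W_\psi|$ and the Gaussian. By (2.1),

$$\int|W_\psi|\,dx\le\Lambda_v(\psi),\qquad\Lambda_v(\rho):=\Big(\frac{v^{3/2}}{2\pi}\Big)^m\int e^{-3v|\ell|^2/4}M_\rho(\ell)\,d\ell .\tag{2.2}$$

The integral over $\ell$ is Gaussian, and for $v\ge1$ it yields

$$\Lambda_v(\rho)=\Big(\frac{2\sqrt v}{3}\Big)^m\int W_\rho\,e^{|x|^2/(3v)}dx=C_v^{\,m}\,\mathrm{Tr}\,\rho\,t_v^{\hat N},\qquad C_v=\frac{2v^{3/2}}{3v-1},\quad t_v=\frac{3v+1}{3v-1}.\tag{2.3}$$

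In the last step the off-diagonal Fock terms vanish by rotational symmetry in each mode. The diagonal terms follow from the Laplace transform of a Laguerre polynomial, $\int W_{|n\rangle}e^{c(q^2+p^2)}dq\,dp=(1+c)^n/(1-c)^{n+1}$ for $c<1$.

Truncation and Fatou's lemma extend the bound to every pure state, and convexity extends it to mixtures. Hence *every state of any number of modes satisfies*

$$1+\delta(\rho)\le C_v^{\,m}\,\mathrm{Tr}\,\rho\,t_v^{\hat N}\qquad(v\ge1).\tag{2.4}$$

At $v=1$ the number of modes drops out:

$$1+\delta(\rho)\le\mathrm{Tr}\,\rho\,2^{\hat N}.\tag{2.5}$$

## III. Schrödinger cats

A cat state $|\psi\rangle=\sum_{i=1}^kc_i|\alpha_i\rangle$ may contain arbitrarily many photons, so (2.4) says little about it. Its negativity is limited instead by the number of components. *For any coefficients, centers and number of modes,*

$$\delta(\psi)\le k-1 .\tag{3.1}$$

When the components overlap, the $c_i$ can be arbitrarily large, and a termwise estimate fails. We use the known link between negativity of a collective mode and entanglement [18], together with Werner's estimate for convolutions of Wigner functions [19].

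Mixing ψ with the vacuum on balanced beam splitters gives $\Psi=\sum c_i|\alpha_i/\sqrt2\rangle|\alpha_i/\sqrt2\rangle$. Its Schmidt decomposition $\sum s_i|f_i\rangle|g_i\rangle$ has at most $k$ terms. By Moyal's identity,

$$2^{-m}W_\psi(z/\sqrt2)=\int W_\Psi(x,z-x)\,dx=(2\pi)^{-m}\sum_{i,j}s_is_j\langle f_j|\Pi(z/2)|g_i\rangle\langle g_j|\Pi(z/2)|f_i\rangle .$$

Each matrix element has squared $L^2$ norm $(2\pi)^m$ in $z$. Thus $1+\delta\le(\sum s_i)^2\le k$, which is (3.1).

The linear growth is correct. For equal weights and widely separated centers with distinct midpoints, each of the $k(k-1)/2$ fringe patterns contributes $4/(\pi k)$ in the limit. Then $\delta\to2(k-1)/\pi$, compare [8,9].

For two components this limit is a strict bound, which accounts for the value $0.636$ found in [2]. *Every superposition of two coherent states satisfies*

$$\delta(\psi)<2/\pi .\tag{3.2}$$

A Gaussian unitary places the centers at $(\pm q_0,0)$ in one mode. Put $\lambda=q_0^2>0$ and $\varepsilon=e^{-\lambda}$. For some real η and θ,

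$$W=\gamma_1\,\frac{\varepsilon\cosh X-\cos\Phi}{\cosh\eta-\varepsilon\cos\theta},\qquad X=2q_0q+\eta,\quad\Phi=2q_0p+\theta .$$

Under $\gamma_1$, the variables $X$ and Φ are independent Gaussians of variance $2\lambda$. The denominator is at least $1-\varepsilon$. It therefore suffices to prove $\pi h<1-\varepsilon$ for $h=\mathbb E(\cos\Phi-\varepsilon\cosh X)_+$.

Suppose first that $\lambda\le5/2$. The joint density of $X$ and $\Phi\bmod2\pi$ is at most $\vartheta/(4\pi\lambda)$, where $\vartheta=\sum_{j\in\mathbb Z}e^{-\pi^2j^2/\lambda}$. Let $I(\varepsilon)$ be the integral of $(\cos\phi-\varepsilon\cosh\xi)_+$ over $\xi\in\mathbb R$ and $|\phi|\le\pi$. Then $I(1)=0$, and the substitution $\sin\phi=s\sqrt{1-\varepsilon^2}$ shows that

$$-I'(\varepsilon)=\frac2\varepsilon\int_{\cos\phi>\varepsilon}\sqrt{\cos^2\phi-\varepsilon^2}\,d\phi\le\frac{4(1-\varepsilon^2)}{\varepsilon}.$$

Hence $I\le4(\lambda-\varepsilon\sinh\lambda)$, and

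$$\pi h\le\vartheta\,(1-\varepsilon-\varepsilon\lambda^2/6)\le1-\varepsilon-\varepsilon\lambda^2/6+(\vartheta-1).$$

The function $\lambda^{-2}e^{\lambda-\pi^2/\lambda}$ is increasing and is below $1/18$ at $\lambda=5/2$. So $\vartheta-1\le3e^{-\pi^2/\lambda}<\varepsilon\lambda^2/6$, which settles this case.

Now let $\lambda\ge5/2$. Since $(c-s)_+\le c_+(1-s)_+$ for $c\le1$ and $s\ge0$,

$$h\le\mathbb E(\cos\Phi)_+\;\mathbb E(1-\varepsilon\cosh X)_+ .$$

The Fourier series of $|\cos\Phi|$ gives $\pi\,\mathbb E(\cos\Phi)_+\le1+\pi\varepsilon/2+\varepsilon^4\le1+2\varepsilon$. The second factor averages a decreasing function of $|X|$, so it is largest at $\eta=0$. There, concavity and symmetry give

$$\mathbb E\min(1,\varepsilon\cosh X)\ge\mathbb E\min(1,e^{X-\lambda})=\operatorname{erfc}z>\frac{2e^{3z^2}\,\varepsilon}{\sqrt\pi\,(z+\sqrt{z^2+2})}>3\varepsilon .$$

Here $z=\sqrt\lambda/2$, and we used [20, 7.1.13]. The coefficient of ε increases for $z^2\ge5/8$ and exceeds 3 at the endpoint. Thus $\pi h\le(1+2\varepsilon)(1-3\varepsilon)<1-\varepsilon$, and (3.2) follows.

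## IV. Generalized Fock states

Consider the states $G|\psi\rangle$, where $G$ is a Gaussian unitary and ψ has at most $n$ photons in total. Together with their mixtures, these are the states of stellar rank at most $n$ [14,15]. They include the squeezed displaced Fock states of [2], and all states obtained from a pure Gaussian state by $n$ photon additions or subtractions.

Since $G$ does not change δ, the upper bound in (1.1) follows from (2.4). Differentiation shows that the minimum in (1.2) is reached when

$$\frac nm=\frac{(v-1)(3v+1)}{4v},\qquad\text{that is,}\qquad v=\frac{m+2n+2\sqrt{n^2+nm+m^2}}{3m}.\tag{4.1}$$

We fix this $v$ and write $B=B(n,m)=C_v^mt_v^n$.

### A. Random states of n photons

Let $m\ge2$. We show that *the Haar average of $1+\delta$ over states of exactly $n$ photons is at least $10^{-3}B$.*

Let $P_n$ project onto these states, with rank $d=\binom{n+m-1}{n}$, and put $\tau=P_n/d$. Define

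$$a_n(x)=\mathrm{Tr}[P_n\Pi(x)P_n\Pi(x)],\qquad V(x)=\frac{a_n(x)}{\pi^{2m}d^2},\qquad Y(x)=\frac{\sqrt{V(x)}}{B\,\gamma_v(x)} .$$

Brackets $\langle\cdot\rangle$ will denote averages over $x$ with density $\gamma_v$. We first reduce the claim to a lower bound on $\langle Y\rangle$, and then obtain that bound from the second and third moments of $Y$.

Let ψ be a complex Gaussian vector with covariance τ. Its norm is independent of its direction and $\mathbb E\|\psi\|^2=1$, so the Haar average equals $\int\mathbb E|W_\psi|\,dx$. Diagonalizing $P_n\Pi(x)P_n$ gives $W_\psi(x)=\sum\mu_iE_i$, where the $E_i$ are independent unit exponential variables and $\sum\mu_i^2=V(x)$.

The difference of two independent unit exponentials is distributed as $\sqrt{2E}\,g$, with $g$ an independent standard normal variable. Symmetrization and concavity of the square root now give

$$2\,\mathbb E|W_\psi(x)|\ge\mathbb E\Big|\sum\mu_i(E_i-E_i')\Big|=\frac2{\sqrt\pi}\,\mathbb E\sqrt{\sum\mu_i^2E_i}\ge\sqrt{V(x)} .$$

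Consequently

$$\mathbb E_{\rm Haar}(1+\delta)\ge\tfrac12B\,\langle Y\rangle .\tag{4.2}$$

For the second moment, sum (2.1) over pairs of basis vectors to get $\int Ve^{2\ell\cdot x}dx=(2\pi)^{-m}M_\tau(\ell)^2$. Since $1/\gamma_v(x)=v^{2m}\int e^{-v|\ell|^2+2\ell\cdot x}d\ell$, we obtain

$$B^2\langle Y^2\rangle=\Big(\frac{v^2}{2\pi}\Big)^m\int e^{-v|\ell|^2}M_\tau(\ell)^2\,d\ell\ge\Lambda_v(\tau)^2=B^2 .\tag{4.3}$$

The inequality is Cauchy–Schwarz, applied in (2.2) to the factors $e^{-v|\ell|^2/4}$ and $e^{-v|\ell|^2/2}M_\tau$.

The third moment requires a pointwise bound on $Y$. Put $T=2|x|^2$. For $0\le y<1$ the operator $y^{\hat N}$ has Wigner function $(1-y)^{-m}\gamma_{(1+y)/(1-y)}$. Moyal's identity gives

$$\mathrm{Tr}[y_1^{\hat N}\Pi(x)y_2^{\hat N}\Pi(x)]=(1-y_1y_2)^{-m}\exp\Big[-T\frac{(1-y_1)(1-y_2)}{1-y_1y_2}\Big],$$

and this extends analytically to $|y_1|,|y_2|<1$. Setting $y_{1,2}=we^{\pm i\phi}$ and averaging over φ selects equal photon numbers:

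$$\sum_{j\ge0}a_j(x)w^{2j}=(1-w^2)^{-m}\exp\Big[-T\frac{1+w^2}{1-w^2}\Big]I_0\Big(\frac{2Tw}{1-w^2}\Big).\tag{4.4}$$

The Bessel function obeys

$$|I_0(\zeta)|\le\sqrt{2/(\pi|\zeta|)}\;e^{|\mathrm{Re}\,\zeta|}.\tag{4.5}$$

Indeed, $zJ_0(z)^2$ is entire of exponential type 2 and is bounded in modulus by $2/\pi$ on the real axis [21, Theorem 7.31.2]. The Phragmén–Lindelöf principle then gives (4.5).

We extract $a_n$ by Cauchy's formula along $w=ye^{i\theta}$, $|\theta|\le\pi/2$, with $y=(v-1)/(v+1)$. On this arc the argument of $I_0$ has nonnegative real part. With $\kappa=(v^2-1)/(2v)$ and $\beta=1-v^{-2}$, we also have

$$|1-w^2|^2=(1-y^2)^2(1+\kappa^2\sin^2\theta),\qquad\mathrm{Re}\,\frac{1-w}{1+w}\ge\frac{1+\beta\sin^2(\theta/2)}{v}.$$

Write $u=|x|^2/v$. Equations (4.4) and (4.5) yield

$$\omega:=a_n\,y^{2n}(1-y^2)^me^{2u}\le\frac{\sqrt2\;J}{\pi^{3/2}\sqrt{(v^2-1)u}},\tag{4.6}$$

where

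$$J=\int_{-\pi/2}^{\pi/2}(1+\kappa^2\sin^2\theta)^{-(2m-1)/4}\,e^{-2u\beta\sin^2(\theta/2)}\,d\theta .$$

We estimate $J$ in two ways. For the first, keep only the exponential and substitute $s=\sin(\theta/2)$. For the second, keep only the power and use $|\sin\theta|\ge2|\theta|/\pi$. This gives

$$J\le\frac{2\sqrt\pi\,v}{\sqrt{(v^2-1)u}},\qquad J\le\frac{\pi^{3/2}v}{v^2-1}\,\frac{\Gamma(m/2-3/4)}{\Gamma(m/2-1/4)}\le\frac{5\pi^{3/2}v}{(v^2-1)\sqrt m}.\tag{4.7}$$

The last step uses $m\ge2$ and the log-convexity bound $\Gamma(a)/\Gamma(a+\frac12)\le\sqrt{a+\frac12}\,/a$.

To relate ω to $Y$, note that (4.1) implies

$$yt_v=\frac n{n+m},\qquad\frac{(1-y)C_v}{\sqrt v}=\frac m{n+m}.$$

Since also $1-y^2=v(1-y)^2$, the definition of $Y$ becomes

$$Y^2=\frac{\omega}{b^2},\qquad b=d\,\frac{n^nm^m}{(n+m)^{n+m}} .$$

The standard estimate $\binom{n+m}{n}\frac{n^nm^m}{(n+m)^{n+m}}\ge\sqrt{\frac{n+m}{8nm}}$ [22, Ch. 10, Lemma 7], together with (4.1), gives

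$$b^{-2}\le\frac{8n(n+m)}{m}=\frac{m(v^2-1)(9v^2-1)}{2v^2}\le\frac92\,m(v^2-1).$$

Combining this with (4.6) and the two bounds (4.7), we find

$$Y^2\le13\,\frac mu\quad(v\le3),\qquad Y^2\le34\sqrt{\frac mu}\quad(v\ge3).$$

Under $\gamma_v$, the ratio $u/m$ is the mean of $m$ independent unit exponentials. By Jensen's inequality, $\langle(m/u)^{3/2}\rangle$ is at most its value at $m=2$, namely $\sqrt{8\pi}<5.02$. Hence

$$\langle Y^3\rangle\le\max\big(13^{3/2}\cdot5.02,\ 34^{3/2}\sqrt{5.02}\big)<500 .$$

Finally, (4.3) gives $1\le\langle Y^2\rangle^2\le\langle Y\rangle\langle Y^3\rangle$, so $\langle Y\rangle>1/500$. By (4.2), this proves (1.1) for $m\ge2$.

### B. Fock states of one mode

With $T=2(q^2+p^2)$, the Wigner function of $|n\rangle$ is $f_n(T)/\pi$, where

$$f_n=(-1)^ne^{-T/2}L_n(T),\qquad1+\delta(|n\rangle)=\frac12\int_0^\infty|f_n|\,dT .$$

Laguerre's equation reads $(Tf_n')'+(n+\frac12-\frac T4)f_n=0$. The function $S=(Tf_n')^2+T(n+\frac12-\frac T4)f_n^2$ vanishes at $T=0$ and has derivative $(n+\frac12-\frac T2)f_n^2$. Since $\int f_n^2\,dT=1$, we get $S\le n+\frac12$.

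Put $\varphi=T-T^2/(4n+2)$. Then $\varphi f_n^2\le1$ and $\varphi\le n+\frac12$, so $\varphi f_n^2\le\sqrt{n+\frac12}\,|f_n|$. The first two moments of $f_n^2$ are $2n+1$ and $6n^2+6n+2$. Integration therefore gives

$$1+\delta(|n\rangle)\ge\frac{n(n+1)}{4(n+\frac12)^{3/2}}\ge\frac{\sqrt n}{4}.$$

The trial value $v=(4n+1)/3$ in (1.2) shows that $B(n,1)\le2\sqrt n$. This completes the proof of (1.1).

We turn to the monotonicity observed in [2]. The nodal circles divide the plane into $n+1$ rings, which we number from the outside. *The integral of $|W|$ over the $k$-th ring increases strictly with $n$ for $n\ge k-1$. In particular,*

$$\delta(|n+1\rangle)>\delta(|n\rangle)\qquad\text{for all }n\ge0.\tag{4.8}$$

Let $H_n(T)=\frac12\int_T^\infty f_n$. Denote the zeros of $f_n$ by $z_{n,1}>\dots>z_{n,n}$, and put $z_{n,n+1}=0$. Define $h_{n,k}=(-1)^{k-1}H_n(z_{n,k})$ and $h_{n,0}=0$. The weight of the $k$-th ring is $h_{n,k}+h_{n,k-1}$, so it suffices to show $h_{n+1,k}>h_{n,k}$ for $1\le k\le n+1$.

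For $k=n+1$ this follows from $H_n(0)=H_{n+1}(0)=1$ and the sign of $f_{n+1}$ near the origin. For $k\le n$, consider

$$F=f_n+f_{n+1}=\frac{(-1)^n}{n+1}\,Te^{-T/2}L_n^{(1)}(T).$$

The Laguerre identities give

$$f_n=\tfrac12F+F',\qquad f_{n+1}=\tfrac12F-F',\qquad H_{n+1}-H_n=F,\qquad F''=-KF,$$

where $K=(n+1)/T-\frac14$. The ratio $r=F/F'$ satisfies $r'=1+Kr^2$, which is positive whenever $|r|\le2$. Moreover, $r\to0$ as $T\to0$, and $r\to-2$ as $T\to\infty$.

It follows that each of the $n$ positive zeros of $F$ lies in its own interval on which $r$ increases from $-2$ to $2$. The left endpoint is a zero of $f_n$ and the right endpoint is a zero of $f_{n+1}$. The remaining zero of $f_{n+1}$ ends the interval that starts at $T=0$. Thus the $k$-th interval from the right is $[z_{n,k},z_{n+1,k}]$, and on it $F'$ has the sign $(-1)^{k-1}$.

Use $r$ as the coordinate on this interval, and write $R(r)=|F'|$. The function $H_n+\frac{r+2}{4}F$ has derivative $F/4=rF'/4$ with respect to $r$. Hence

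$$h_{n+1,k}-h_{n,k}=\frac14\int_0^2r\,[R(r)-R(-r)]\,dr .$$

Let $K_\pm$ be the values of $K$ at the points with coordinates $\pm r$. Since $d\ln R/dr=-Kr/(1+Kr^2)$ and $K$ decreases,

$$\frac{d}{dr}\ln\frac{R(r)}{R(-r)}=\frac{r\,(K_--K_+)}{(1+K_-r^2)(1+K_+r^2)}>0\qquad(0<r\le2).$$

So $R(r)>R(-r)$, and (4.8) follows.

### C. The limit of many modes

When modes are plentiful, an explicit family comes much closer to the upper bound than (1.1) guarantees. Take $k$ bundles of $n$ modes each, and set

$$|\psi_k\rangle=\frac1{\sqrt k}\sum_{i=1}^k\prod_{j=1}^na_{ij}^\dagger|0\rangle .$$

In terms of $\zeta_{ij}=\sqrt2(q_{ij}+ip_{ij})$, its Wigner function is given by

$$\frac{W}{\gamma_1}=\Big|\frac1{\sqrt k}\sum_i\prod_j\zeta_{ij}\Big|^2+\frac1k\sum_i\Big[\prod_j(|\zeta_{ij}|^2-1)-\prod_j|\zeta_{ij}|^2\Big].$$

Under $\gamma_1$ the $\zeta_{ij}$ are independent complex Gaussians of variance 2. As $k\to\infty$, the central limit theorem sends the first term in distribution to $2^nE$, with $E$ a unit exponential. The law of large numbers sends the second term to $1-2^n$. Second moments stay bounded, so $1+\delta(\psi_k)\to\mathbb E|2^nE+1-2^n|$. Evaluating this mean and using (2.5), we obtain

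$$2^{n+1}e^{-1+2^{-n}}-2\;\le\;\sup_m\delta_{\max}(n,m)\;\le\;2^n-1 .\tag{4.9}$$

For large $n$ the two sides differ only by the factor $e/2$. At $n=1$ the left side is the value $4e^{-1/2}-2$ computed in [2]. At $n=2$ it is about $1.779$, compared with $0.729$ for $|2\rangle$ and $1.034$ for $|1,1\rangle$.

Equation (4.9) also makes δ a witness of stellar rank, valid for any number of modes: *the rank is at least $\log_2(1+\delta)$.* The left side of (4.9) exceeds $2^{n-1}-1$. For every $n$, this witness therefore certifies the exact rank of $\psi_k$ once $k$ is large.

## V. Concluding remarks

The maximal negativity of $n$ photons in $m$ modes is given by the explicit function $B(n,m)$, up to an absolute constant. In particular, at fixed photon density $n/m\to\nu>0$ the growth rate is known exactly:

$$\lim_{m\to\infty}\big[1+\delta_{\max}(n,m)\big]^{1/m}=C_v\,t_v^{\,\nu},\qquad v=\frac{1+2\nu+2\sqrt{1+\nu+\nu^2}}{3}.$$

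It follows that the constant $C_v$ in (2.4) cannot be lowered for any $v$, the case $v=1$ being settled by the vacuum.

In one mode $B(n,1)\sim\sqrt{16en/27}\approx1.269\sqrt n$, so Fock states are asymptotically within a factor $1.5$ of the optimum. In many modes their products can fall exponentially short. At one photon per mode the optimal factor per mode is $1.581$, whereas independent single photons give $1.426$.

The exact prefactor in (1.1) remains open, and we made no attempt to optimize the constant $10^{-3}$. We do not know whether the left side of (4.9) is the true supremum. For cat states, it would be of interest to decide whether $\delta\le2(k-1)/\pi$, proved here for $k=2$, holds for every $k$.
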